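# Proof of a Quantum-to-Classical Orientational Transition in Rotor Models of Solid Hydrogen

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a class of three-dimensional crystals of quantum rotors has a first-order transition between two kinds of orientational order. On one side molecules rotate about ordered axes, and on the other the molecular bonds are pinned. For a small rotational constant $B$, the transition is located by the libron zero-point energies. At the transition the roton lines disappear, and the ortho-para conversion energy falls from order $B$ to an exponentially small but strictly positive value. A nearest-neighbor example has three phases, separated by a nearly vertical first-order line and a boundary confined to a horizontal strip. No mean-field approximation is made.

Mazin, Hemley, Goncharov, Hanfland, and Mao proposed that phases II and III of dense hydrogen differ in what is ordered: axes of angular momentum in II, and molecular bonds in III [1]. They connected this picture with the loss of the rotons, the steep II-III boundary, and the apparent loss of ortho-para identity. Their evidence consisted of spectra and estimates. They did not show that a Hamiltonian produces such a transition, as opposed to a gradual hindering of rotation.

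Later work on this question has been approximate or numerical. Mean-field theories of coupled rotors give first-order lines, critical points, and reentrance [2]. First-principles calculations give candidate structures and isotope shifts [3,4], but the path-integral simulations usually omit the nuclear exchange that separates ortho from para molecules.

The standard rigorous methods do not settle the matter. Pirogov-Sinai theory [5] has quantum versions for perturbations of discrete classical ground states, and for degenerate sets of states at intermediate temperatures [6]. Here the classical minima form continuous families, and we need $T=0$. Reflection positivity gives first-order transitions in quantum systems, but only for special couplings [7]. A recent quantum Peierls argument for gapless systems concerns the breaking of a symmetry [8], whereas no symmetry relates our two phases.

Here we derive the transition and its rotational and ortho-para signatures from one Hamiltonian. The results are asymptotic in $B$ and concern rigid rotors with fixed centers.

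### *1. Rotating and Pinned Structures.*

Divide the crystal into cells $x\in\mathbb Z^3$ of $m$ molecules. A cell configuration $s=(\pm\mathbf n_1,\dots,\pm\mathbf n_m)$ lies in a compact space $X$, with distance
$$d(s,s')^2=m^{-1}\sum_i[1-(\mathbf n_i\cdot\mathbf n_i')^2]\le1 .$$
Lattice distances are taken in the maximum norm, and cells at distance 1 are adjacent. We write $\partial\Lambda$ for the cells of $\Lambda$ adjacent to its complement. All molecules have the same Hilbert space: even harmonics (para), odd harmonics (ortho), or a finite direct sum of these. In units of the anisotropic potential,
$$H=B\sum_i\mathbf L_i^2+V+\lambda\sum_xw(s_x)+W,\qquad V=\sum_xh_x .\tag1$$

The term $h_x$ is a fixed smooth function of the cells in the cube $x+\{0,1\}^3$. It favors finitely many *structures* $q$, described by disjoint closed sets $\Omega_q\subset X$. With $u_q(s)=d(s,\Omega_q)^2$ we assume a Peierls condition [9]: for some $c_1,c_2>0$,
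$$c_1\min_q\sum_{y\in\rm cube}u_q(s_y)\le h_x\le c_2\min_q\sum_{y\in\rm cube}u_q(s_y).\tag2$$
The residual interaction $W=\sum_AW_A$ is any translation-invariant potential with finite norm $\|W\|=\sum_{A\ni0}(1+\operatorname{diam}A)\sup|W_A|$.

In each structure, a molecule either has a fixed axis or is free on a great circle. The structure is *pinned* if all axes are fixed, and *rotating* otherwise. We assume that both classes occur. The smooth function $w$ equals 1 on the rotating sets and 0 on the pinned sets. Thus $\lambda$ is their classical enthalpy difference and plays the role of pressure.

Near a rotating structure, $h$ and $w$ are assumed invariant when any one free molecule is turned about the axis of its circle. All hindrance to this motion is placed in $W$.

Let $f$ be the free energy per cell in the thermodynamic limit, and $f[g]$ its value when $\sum_xg(s_x)$ is added. We call $q$ *$\varepsilon$-stable* if some probability measure $\nu$ on $X$ satisfies
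$$f[g]\le f+\nu(g)\ \text{ for all continuous }g,\qquad \nu(u_q)\le\varepsilon .\tag3$$
This expresses spontaneous order. In any field $g=\mu u_q$ with $\mu>0$, however weak, (3) and the variational principle bound the mean of $u_q$ by $\varepsilon$. Stability passes to limits of the parameters, because $f[g]$ is continuous in them and the measures form a compact set.

For spectra we use the ground state $\psi$, of energy $E_0$, of a para crystal of $L^3$ cells. Let $\psi_{x,q}$ be its component in which the cells around $x$ are near $\Omega_q$; the cutoff is specified in Sec. 4. Let $E_O$ be the lowest energy when the molecules in a set $O$ are ortho. An overbar denotes the upper limit, as $L\to\infty$, of the average over interior cells $x$, and $i$ denotes a molecule of cell $x$.

**Theorem 1.** *Let $z_R\sqrt B$ and $z_P\sqrt B$ be the lowest harmonic zero-point energies per cell among the rotating and the pinned structures. Fix $a>|z_P-z_R|$, and let $|\lambda|\le a\sqrt B$, $0\le T\le aB$, and $\|W\|\le aB$. "Stable" will mean $C_0\sqrt B$-stable, with $C_0$ a large constant. For small $B$ the following hold.*

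*(a) There is a unique $\lambda_c$ such that only rotating structures are stable below it, only pinned ones above it, and both classes at it. The slope $\partial f/\partial\lambda$ drops there by at least $1-o(1)$, and*
$$\lambda_c=(z_P-z_R)\sqrt B+o(\sqrt B)\tag4$$
*uniformly in $T$ and $W$.*

*(b) In the para crystal at $T=0$ and $\lambda<\lambda_c$, the components $\psi_{x,q}$ with $q$ rotating have mean total weight at least $1-e^{-c/\sqrt B}$. If molecule $i$ is free in $q$ and has azimuth $\varphi_i$, then for each integer $M$,*
$$\overline{\|(H-E_0-M^2B)\,e^{iM\varphi_i}\psi_{x,q}\|^2}\le C_MB^2\big(\|W\|/B+\sqrt B\big).\tag5$$

*(c) At $T=0$ and above the para value of $\lambda_c$,*
$$\overline{E_{\{i\}}-E_0}\le e^{-c/\sqrt B},\qquad\limsup_{L\to\infty}\max_O\frac{E_O-E_0}{L^3}\le e^{-c/\sqrt B}.\tag6$$
*For all parameters and all $L$,*
$$E_O-E_0\ge\tfrac12|O|\,B\,e^{-2\pi\sqrt{2v/B}},\tag7$$
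*where $v$ bounds the oscillation of the sum of the potential terms containing any one molecule.*

Constants $C,c$ are positive and independent of $B,T,\lambda,W,L$. We fix a small $\delta$ such that the sets $\Omega_q$ are more than $12\delta$ apart and the rotational invariance holds within $7\delta$ of them.

### *2. Order Parameter.*

We first show that the crystal always selects some structure. This section uses only (2), and $\lambda w$ is absorbed in $W$.

**Proposition.** *If $\sigma=\sqrt B+T\ln(2+1/T)+\|W\|$ is small enough, some $q$ is $C\sigma$-stable. At $T=0$ its measure can be chosen with $\nu\{d(s,\Omega_q)>3\delta\}\le e^{-c/\sqrt B}$.*

We will take a smallest region whose free energy is unusually low. Such a region is unlikely to contain a defect, since the defect could be located and cut out. Copies of the region then give an ordered state of the whole crystal.

*Cutting.* Allow a cell to carry a symbol $q$ in place of a configuration. Extend $h$ by maximizing over $\Omega_q$ in each such entry. Put $u_q(q)=0$ and $u_q(q')=1$ for $q'\ne q$. Then $h$ remains Lipschitz, and (2) holds with a smaller $c_1$.

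Suppose that $s$ equals $q$ outside a finite set and that $u_q(s_x)>\delta^2$. We construct a rule that inspects $N<\infty$ cells, one at a time, starting at $x$. From the inspected values it selects a finite set $K$, and a symbol $q_D$ for each component $D$ of $\mathbb Z^3\setminus K$. All cells within distance 1 of $K$ are inspected, and
$$V(s)\ge\sum_DV(s^D)+\tau N .\tag8$$
Here $s^D$ equals $s$ on $D$ and $q_D$ elsewhere, and $\tau>0$ is a constant.

We use a standard fact [10]: if $D$ and its complement are connected, so is $\partial D$. Otherwise split $\partial D$ into two nonadjacent parts, and mark the edges that leave $D$ from the first part. Some cycle contains exactly one marked edge. But every triangle contains an even number, and triangles generate all cycles modulo 2.

Call $y$ a *defect* if $h_y\ge c_1\delta^2$. Any other $y$ has a unique label, the minimizing structure in (2). Adjacent non-defects have equal labels, because their cubes overlap. Call a cell *bad* if it is within distance $\ell$ of a defect, where the even integer $\ell$ is chosen below.

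Move along $x+j\mathbf e_1$, $j=0,1,\dots$, and explore each connected bad cluster that is met. Stop when the current cell belongs to a cluster with more than $j$ cells.

The walk does stop. This is immediate if $x$ is bad. If not, the component of non-bad cells containing $x$ has a label other than $q$, and so is finite. Its outer boundary is bad, is connected, and meets both half-lines $x\pm j\mathbf e_1$. That boundary lies in a cluster of the required size.

Let $\Gamma$ be the union of the segment and the explored clusters, and let $\Gamma_k$ be its $k$-neighborhood. Inspect all of $\Gamma_{\ell+2}$, which includes every cell inspected so far. If $\Gamma$ contains $n_0$ defects, then $n_0\ge1$ and $N\le2(2\ell+5)^6n_0$. There are no defects in $\Gamma_\ell\setminus\Gamma$.

Put $U_k=\sum_{y\in\Gamma_k}h_y$. We have $U_0\ge c_1\delta^2n_0$ and $U_\ell\le8c_2N$, so $U_\ell/U_0$ is bounded by a polynomial in $\ell$. Hence, for a fixed large $\ell$, some odd $k<\ell$ satisfies
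$$U_{k+1}\le\big(1+c_1/(2c_2)\big)U_{k-1}.$$
Take $K=\Gamma_k$. Each $\partial D$ is connected and free of defects, so it has a single label $q_D$.

A cube meeting both $K$ and $D$ has its index $y$ in $\Gamma_{k+1}\setminus\Gamma_{k-1}$ and has label $q_D$. By (2), $h_y(s^D)\le(c_2/c_1)h_y(s)$. Cubes indexed by $\Gamma_{k-1}$ lie inside $K$. Therefore
$$V(s)-\sum_DV(s^D)\ge U_{k-1}-\frac{c_2}{c_1}(U_{k+1}-U_{k-1})\ge\tfrac12U_0,$$
which proves (8).

*Measuring.* Put $\zeta^2=\sqrt B+T$. Choose at most $C\zeta^{-2m}$ smooth real functions $\chi_\alpha$ on $X$, each supported within $\zeta$ of a point $\alpha$, such that $\sum\chi_\alpha^2=1$ and $\sum|\nabla\chi_\alpha|^2\le C\zeta^{-2}$. To *read* a cell is to make the measurement with operators $\chi_\alpha$.

By the IMS localization formula [11], a reading raises the mean energy by at most $CB\zeta^{-2}$. It lowers the mean entropy by at most the logarithm of the number of outcomes. Indeed, $\Psi\mapsto\bigoplus_\alpha\chi_\alpha\Psi$ is an isometry, and deleting the off-diagonal blocks cannot decrease entropy. One reading thus costs on average at most $\epsilon_0=C\sigma$ in free energy.

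Measure free energies from $f_0$, the free energy of one cell of free rotors. Then $f\ge-\|W\|$. For an upper bound, read a free cell, keep an outcome that costs at most $\epsilon_0$, and rotate it to a point of some $\Omega_q$. The product of such states gives $|f|\le C\sigma$.

*A minimal region.* Let $\rho$ be a state of finite energy on a finite set $\Lambda$. Let $b$ assign symbols to the cells outside $\Lambda$, with $b$ constant far away. Define
$$F(\Lambda,b,\rho)=\Big\langle B\sum_{i\in\Lambda}\mathbf L_i^2+V(s,b)+\sum_{A\subset\Lambda}W_A\Big\rangle-TS(\rho)-f_0|\Lambda| .$$
Subadditivity of entropy gives $F\ge\langle V\rangle-\|W\||\Lambda|$. Fix $f'\in(f,f+\sigma]$ and put
$$G=F-f'|\Lambda|+\tfrac14\tau|\partial\Lambda| .$$
This is nonnegative for empty $\Lambda$ and takes negative values for large boxes. Let $n$ be the least size $|\Lambda|$ at which it takes a negative value. Let $G_0<0$ be its infimum at that size, which is finite.

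Take any triple with $|\Lambda|=n$, let $q$ be its distant symbol, and take any $x\in\mathbb Z^3$. Read $x$; outside $\Lambda$ this simply returns $b_x$. If the reading has $u_q>\delta^2$, run the cutting rule on further readings.

On the support of the resulting state, (8) holds up to an error $C\zeta N$. Restrict this state to the sets $\Lambda\cap D$, with the symbols of $s^D$ outside them. By subadditivity and the definition of $f_0$, this does not increase the kinetic and entropic part of $F$. The total boundary grows by at most $N$, and at most $N$ cells are removed.

The discarded terms of $W$ total at most $\|W\|N$. To see this, enlarge each $A$ to a connected set $\hat A$ of at most $|A|(1+\operatorname{diam}A)$ cells. A term is discarded only if $\hat A$ meets $K$.

At most one piece has size $n$, and the others have $G\ge0$. For small $\sigma$, the measured state therefore has $G\ge G_0+\tau N/2$. Outcomes that do not start the rule have $G\ge G_0$. Averaging over outcomes and paying for the readings gives
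$$G(\Lambda,b,\rho)\ge G_0-\epsilon_0+\tfrac14\tau\,{\rm Prob}\{u_q(s_x)>4\delta^2\}.\tag9$$

Now choose a triple with $G<\min(0,G_0+\xi)$, where $0<\xi\le\epsilon_0$. By (9), the probability is at most $8\epsilon_0/\tau<1$ for every $x$. In particular $b\equiv q$. Also, $G<0$ gives $\langle V\rangle\le C\sigma n$. By (2), $u_q(s_x)\le h_x/c_1$ whenever $u_q(s_x)\le4\delta^2$. The distribution $\nu$ of a uniformly chosen cell of $\Lambda$ thus satisfies $\nu(u_q)\le C\sigma$.

At $T=0$ we can say more. Let $P(r)={\rm Prob}\{d(s_x,\Omega_q)>r\}$, with $r\ge2\delta$. Measure with the two operators $\cos\vartheta$ and $\sin\vartheta$, where $\vartheta$ rises linearly from 0 to $\pi/2$ as $d(s_x,\Omega_q)$ goes from $r$ to $r+\Delta$. This costs at most $CB\Delta^{-2}P(r)$. By (9), the second outcome has $G\ge G_0+\tau/8$, so
$$\tfrac18\tau P(r+\Delta)\le\xi+CB\Delta^{-2}P(r).$$
Take $\Delta$ to be a large multiple of $\sqrt B$, so that $P(r+\Delta)\le\frac12P(r)+8\xi/\tau$. Iterating, and taking $\xi$ small, gives $P(3\delta)\le e^{-c/\sqrt B}$.

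*Tiling.* We fill a large box with copies of $\rho$, using Matheron's dead-leaves construction and Shearer's entropy argument [12]. Order at random all translates $\Lambda+t$ that meet the box. Assign each cell to the first translate that covers it. Each translate supplies an independent copy of $\rho$, restricted to its assigned cells.

A cell is equally likely to occupy each position in $\Lambda$. Hence one-cell terms have exactly their mean values over $\Lambda$.

For the entropy, order the cells of $\Lambda$. Strong subadditivity gives, for every $Y\subset\Lambda$,
$$S(\rho_Y)\ge\sum_{y\in Y}S(y\mid\text{all earlier cells of }\Lambda).$$
Each cell of a translate is retained with probability $1/n$. Each interior translate therefore contributes mean entropy at least $S(\rho)/n$.

For an interaction set $A$, let $n_A\ge n$ be the number of translates that meet it, and $j_A$ the number that cover only part of it. Then $j_A\le|\hat A||\partial\Lambda|$ and $n_A-j_A\le n$. The first translate to meet $A$ is uniform among the $n_A$, and it receives every cell of $A$ that it covers. It follows that the mean of $W_A$ differs from $n^{-1}\sum_{A-t\subset\Lambda}\langle W_{A-t}\rangle_\rho$ by at most $2j_A\sup|W_A|/n$.

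For a cube $A$, replace the cells missed by this first translate with the symbol $q$. The resulting mean of $h$ is $\langle V\rangle_\rho/n_A\le\langle V\rangle_\rho/n$. Conditional on the first translate, each missed cell has distribution $\nu$. By Lipschitz continuity, restoring these cells adds at most $C\sqrt{\nu(u_q)}\,j_A/n$.

We apply the variational principle, average over the orderings, and let the box grow. For small $\sigma$,
$$f[g]\le\frac{F+C\sqrt\sigma\,|\partial\Lambda|}{n}+\nu(g)\le f'+\nu(g),$$
where the last step uses $G<0$. Finally let $f'\downarrow f$ along a sequence on which $q$ is fixed and $\nu$ converges. This proves the Proposition. ∎

### *3. Zero-Point Energy and the Transition.*

We now prove Theorem 1(a). Let $d_j(\mathbf k)$ be the Bloch eigenvalues of the Hessian of $V$ in the directions normal to structure $q$. The libron frequencies are $\omega_j=\sqrt{2Bd_j}$, and the zero-point energy is
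$$z_q\sqrt B=\tfrac12\sum_j\int\omega_j(\mathbf k)\,\frac{d^3k}{(2\pi)^3}.$$
A pinned molecule contributes two branches, and a free molecule contributes one. We claim that
$$f=\min\big(\lambda+z_R\sqrt B,\ z_P\sqrt B\big)+o(\sqrt B).\tag{10}$$

Both $W$ and $f_0$ contribute $O(B)$. To remove the temperature, set aside a fraction $t$ of the kinetic energy. Together with the entropy term, it contributes at least $-C_tB$ per cell. Since $t$ is arbitrary and $f$ before subtraction of $f_0$ decreases with $T$, it suffices to treat $T=0$.

Divide the lattice into boxes of fixed side $l$. Deleting the terms $h_x\ge0$ that join different boxes gives a lower bound. Replacing them by $c_2\sum u_q$ gives an upper bound for each $q$.

In one box, the harmonic approximation [11] gives the lowest level up to $o(\sqrt B)$. The free azimuths cause no difficulty, because the potential is independent of them near its zeros. Their kinetic energy can be dropped in the lower bound, and it costs $O(B)$ in the upper bound.

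The box Hessians are uniformly bounded and differ from the periodic ones by matrices of rank $O(l^2)$. Their zero-point energies per cell therefore tend to $z_q\sqrt B$. Letting $B\to0$ and then $l\to\infty$ proves (10). The convergence is uniform in $\lambda/\sqrt B$, since $f$ is Lipschitz in $\lambda$.

Next take $g=\mp tw$ in (3), with $t>0$. This gives
$$\begin{aligned}f(\lambda-t)&\le f(\lambda)-t(1-CB^{1/4})&&\text{if a rotating structure is stable at }\lambda,\\ f(\lambda+t)&\le f(\lambda)+tCB^{1/4}&&\text{if a pinned structure is stable at }\lambda.\end{aligned}\tag{11}$$
Since $f$ is concave, no pinned value of $\lambda$ lies below a rotating value. Comparison with (10) confines the two sets of values to opposite sides of $(z_P-z_R)\sqrt B$, up to $o(\sqrt B)$.

Both sets are closed, and by the Proposition they cover the interval. They therefore meet in exactly one point $\lambda_c$, which obeys (4). The jump in slope follows from (11). ∎

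If $z_P>z_R$, the crystal rotates for $0<\lambda<\lambda_c$, although the pinned structures have the lower classical energy.

### *4. Rotons and Librons.*

We turn to the para crystal at $T=0$, with $\lambda\ne\lambda_c$. The lowest state of $H$ without any parity restriction is positive and unique. It is therefore even in every $\mathbf n_i$ and equals $\psi$. Thus $H-E_0\ge0$ in every parity sector, and integration by parts gives
$$\langle\Phi\psi|H-E_0|\Phi\psi\rangle=B\sum_j\int|\nabla_j\Phi|^2\psi^2 .\tag{12}$$

Let $P_x=0$ if the 27 cells centered at $x$ all lie within $4\delta$ of a single $\Omega_q$ of the stable class, and let $P_x=1$ otherwise. Put $p_x=\langle P_x\rangle_\psi$. We first show that
$$\overline{p_x}\le e^{-c/\sqrt B}.\tag{13}$$
Add $-\mu\sum P_x$ to $W$, and call the new free energy $f_\mu$. For small $\mu>0$ the Proposition supplies a structure $q$ of the same class, because stability passes to limits.

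Take a continuous $g$ that rises from 0 to 1 between distances $3\delta$ and $4\delta$ from $\Omega_q$. Then
$$f\le f_\mu[27\mu g]\le f_\mu+27\mu e^{-c/\sqrt B}.$$
Using $\psi$ as a trial state gives $f_\mu\le f-\mu\,\overline{p_x}$. These inequalities prove (13), with a smaller $c$.

Define $\psi_{x,q}=\chi\psi$, where $\chi$ is a product of smooth cutoffs in $u_q(s_y)$ over the 27 cells. Each factor falls from 1 to 0 between distances $5\delta$ and $6\delta$. Summing over the stable class gives $\sum_q\|\psi_{x,q}\|^2\ge1-p_x$.

These components are almost eigenstates. Removing the potential terms that contain molecule $j$ shows that $B\mathbf L_j^2\le H-E_0+v$. Choose a smooth $\tilde\chi$ that equals 1 on the support of $\nabla\chi$ and vanishes where $P_x=0$. By (12), $B\|\nabla_j(\tilde\chi\psi)\|^2\le Cp_x$. Since
$$(H-E_0)\chi\psi=-B(\nabla^2\chi)\psi-2B\nabla\chi\cdot\nabla\psi,$$
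we obtain
$$\|(H-E_0)\psi_{x,q}\|^2\le CBp_x .\tag{14}$$

Now let $i$ be free in $q$. Use polar angles $\theta,\varphi$ about the axis of its circle, with $L_z=-i\partial_\varphi$. For small $\delta$, $\sin^2\theta\ge\frac12$ on the support of $\chi$.

Let $H'$ be $H$ without the terms of $W$ that contain $i$. Then $H'\ge E_0-\|W\|$, and the potential in $H'$ is independent of $\varphi$ on the support of $\chi$. Expand $\psi_{x,q}=\sum_ke^{ik\varphi}\Psi_k$. Removing the factor $e^{ik\varphi}$ lowers the energy by at least $Bk^2\|\Psi_k\|^2$. Hence
$$\langle\psi_{x,q}|H'|\psi_{x,q}\rangle\ge(E_0-\|W\|)\|\psi_{x,q}\|^2+B\|L_z\psi_{x,q}\|^2 .$$
By (12), the left side is at most $(E_0+\|W\|)\|\psi_{x,q}\|^2+CBp_x$. Therefore
$$\|L_z\psi_{x,q}\|^2\le2\|W\|/B+Cp_x .\tag{15}$$

Finally,
$$e^{-iM\varphi}(H-M^2B)e^{iM\varphi}=H+BM^2\cot^2\theta+\frac{2BM}{\sin^2\theta}L_z .$$
On the support of $\chi$ we have $\cot^4\theta\le Ch_x$, and (10) implies $\overline{\langle h_x\rangle}\le C\sqrt B$. Together with (13)–(15), this proves Theorem 1(b). ∎

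For $\|W\|\ll B$, the rotating phase thus has a sharp roton line at $4B$ ($M=2$) and a para-to-ortho line at $B$ ($M=1$). For $\|W\|\sim B$ the lines may broaden, but they stay on the scale $B$.

In the pinned phase, (2) shows that any smooth even function of $\mathbf n_i$ acts on $\psi_{x,q}$ as a constant, with mean-square error $O(\sqrt B)$. By (14), the inelastic rotational Raman weight then falls from order one to $O(\sqrt B)$.

### *5. Ortho-Para State.*

For each molecule choose a smooth odd map $\boldsymbol\Phi_i:S^2\to S^2$ that is constant on small caps around its pinned directions. Such a map is obtained by collapsing each cap to its center. For small $\delta$ we can arrange that $\nabla\boldsymbol\Phi_i=0$ wherever $P_x=0$.

Form the products $\prod_{i\in O}\Phi_i^{\alpha_i}(\mathbf n_i)$ of Cartesian components. Each is odd in exactly the molecules of $O$, and their squares sum to 1. Summing (12) over these products gives
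$$E_O-E_0\le B\sum_{i\in O}\langle|\nabla\boldsymbol\Phi_i|^2\rangle .$$
A molecule in an interior cell $x$ contributes at most $CBp_x$, and the surface contributes $O(L^2)$. Equation (13) now gives (6).

For the lower bound, let $R$ be the largest ratio of two values of $\psi$ that differ only in $\mathbf n_i$. Write $\psi=e^{-t(H-E_0)}\psi$. By the Feynman-Kac formula, deleting the potential terms that contain $i$ changes such a ratio by at most $e^{tv}$.

What remains is a positive solution $\phi$ of the heat equation in $\mathbf n_i$, at time $t'=Bt$. On $S^2$, the Li-Yau inequality [13] gives $\max\phi(t'/2)\le2e^{\pi^2/(2t')}\min\phi(t')$. The maximum of $\phi$ decreases with time, so
$$R\le\min_{t>0}2e^{tv+\pi^2/(2Bt)}=2e^{\pi\sqrt{2v/B}}.$$

An odd function on $S^2$ obeys $\int|\nabla\Phi|^2\ge2\int|\Phi|^2$. Each $i\in O$ therefore contributes at least $2BR^{-2}\|\Phi\psi\|^2$ to (12). This proves (7) and completes Theorem 1. ∎

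This result modifies the conclusion of Ref. [1] that ortho-para identity is lost. In (1), the parity of each molecule is conserved exactly, and changing it always costs energy. The pinned phase makes this cost exponentially small, and its ground-state energy per cell is correspondingly insensitive to every frozen ortho-para arrangement.

### *6. Geometry of the Phase Diagram.*

Three phases already occur with nearest-neighbor couplings of rank two. Consider para rotors on a periodic simple cubic lattice of even side. Put $c_i=n_{iz}^2$ and $\mathbf p_i=(n_{ix}^2-n_{iy}^2,\ 2n_{ix}n_{iy})$, and let
$$H=B\sum_i\mathbf L_i^2+\sum_{\langle ij\rangle}(c_i+c_j-2c_ic_j)+\lambda\sum_i(1-c_i)-\gamma B\sum_{\langle ij\rangle}\mathbf p_i\cdot\mathbf p_j .\tag{16}$$
This is an anisotropic Maier-Saupe model in a crystal field. Its axial part is of the type studied in mean field in Ref. [2]. Define the in-plane order parameter by $\eta^2=\liminf_L\langle|L^{-3}\sum_i\mathbf p_i|^2\rangle$.

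**Theorem 2.** *Fix $\gamma\ge2$ and $a\ge12\gamma$. For small $B$, $T\le aB$, and $|\lambda|\le a\sqrt B$, model (16) has a first-order line $\lambda_c(T)=\sqrt{6B}\,[1+o(1)]$ and the following three regimes.*

*I. For $\lambda<\lambda_c$ and $T>6\gamma B$, we have $\langle c_i\rangle=o(1)$ and $\eta=0$.*

*II. For $\lambda<\lambda_c$, we have $\langle c_i\rangle=o(1)$ and*
$$\eta^2\ge1-\frac{1.01}{\sqrt\gamma}-\frac{0.51\,T}{\gamma B}-o(1),\tag{17}$$
*which is positive at low temperature.*

*III. For $\lambda>\lambda_c$, we have $\langle c_i\rangle=1-o(1)$ and $\eta=o(1)$.*

*Proof.* The bond term $c_i(1-c_j)+c_j(1-c_i)$ is nonnegative. It vanishes only if both molecules lie on the equator or both lie at the pole, and it grows quadratically away from these sets. Hence (2) holds.

Near either structure, each transverse angle has potential $6\vartheta^2$ to quadratic order. Thus $z_R=\sqrt6$ and $z_P=2\sqrt6$. Since $\|W\|=12\gamma B$, Theorem 1(a) applies. The values of $\langle c_i\rangle$ follow from (11) and concavity. In III we also use $\eta^2\le\langle(1-c_i)^2\rangle$.

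For I, use the positive path integral for even rotors, and condition on all trajectories $c_i(t)$. The remaining pair action is bounded by $\gamma B/T$. If $6\gamma B/T<1$, Dobrushin's criterion gives exponential decay of covariances, uniformly in the single-site measures [14]. The conditional mean of $\mathbf p_i$ vanishes by symmetry about $z$. Hence $\eta=0$.

For II, note that (16) is a sum of real one-site operators and the squares $(c_i-c_j)^2$ and $\frac12\gamma B|\mathbf p_i-\mathbf p_j|^2$. For Hamiltonians of this form, the infrared bound [15] limits the static susceptibility of each component of $\mathbf p$ at $\mathbf k\ne0$:
$$\chi(\mathbf k)\le\frac1{\gamma B\,e(\mathbf k)},\qquad e(\mathbf k)=2\sum_\alpha(1-\cos k_\alpha).$$
The corresponding double commutator is $D=2B\langle|\nabla p^\alpha|^2\rangle\le4B$. The spectral representation, the bound $\coth y\le1+1/y$, and the Schwarz inequality bound the structure factor by $T\chi+\frac12\sqrt{\chi D}$.

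We sum over the two components and over $\mathbf k\ne0$. Watson's integral is $\int e(\mathbf k)^{-1}d^3k/(2\pi)^3<0.253$, and $\langle|\mathbf p_i|^2\rangle=\langle(1-c_i)^2\rangle=1-o(1)$. Parseval's identity then gives (17). ∎

The first-order line is vertical to leading order. The I-II boundary lies between two fixed multiples of $B$ for every $\lambda<\lambda_c$, so it extends up to that line. This is the arrangement that Ref. [1] emphasized near the triple point. We have not determined the order of the I-II transition or shown that its boundary is a single curve.

### *7. Quadrupolar Lattice.*

The Proposition also applies to the frustrated electric quadrupole interaction. On the fcc lattice, with $Q=\mathbf n\mathbf n-\frac13$, take the nearest-neighbor potential
$$V_{ij}=35(\hat rQ_i\hat r)(\hat rQ_j\hat r)-20\,\hat rQ_iQ_j\hat r+2\operatorname{tr}Q_iQ_j .$$
Add a cubic crystal field $\kappa\sum_i|\mathbf a_i|^2$, where $a_\alpha=n_\alpha^2-\frac13$. We show that (2) holds for $\kappa>5/2$, with the eight $Pa\bar3$ structures familiar from classical calculations [16].

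Write $t_z=n_xn_y$, and cyclically. For a bond along $(1,\pm1,0)$,
$$V_{ij}=\tfrac{43}4a_za_z'-8(a_xa_x'+a_ya_y')+19t_zt_z'-6(t_xt_x'+t_yt_y')\mp\tfrac{15}2(a_zt_z'+t_za_z')\mp10(t_xt_y'+t_yt_x').$$

Each site lies in eight elementary tetrahedra, and each bond lies in two. On a tetrahedron, let $\epsilon_\alpha=\pm1$ be the signs of the vertex coordinates measured from the center. The product $\epsilon=\epsilon_x\epsilon_y\epsilon_z$ is the same at all four vertices. For a site function $g$, let $g^0$ and $g^\alpha$ be the vertex averages of $g$ and $\epsilon_\alpha g$. Comparing coefficients gives
$$\begin{aligned}\sum_{\langle ij\rangle}V_{ij}+\sum_i\Big(\tfrac{38}3+\tfrac52|\mathbf a_i|^2\Big)=\sum_{\rm tet}\Big\{&40\Big(\sum_\alpha t_\alpha^\alpha\Big)^2+\sum_\alpha\Big[10(t_\alpha^\alpha)^2+2(t_\alpha^0)^2\\&+\tfrac32(5a_\alpha^\alpha-4\epsilon t_\alpha^0)^2+\tfrac{11}2(a_\alpha^0)^2\Big]\Big\},\end{aligned}$$
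where we used $|\mathbf a|^2+2|\mathbf t|^2=\frac23$.

For $\kappa>5/2$, the minimum requires $\mathbf a=0$ and $t_\alpha^0=t_\alpha^\alpha=0$. Thus $t_\alpha=\pm\epsilon_\beta/3$ with $\beta\ne\alpha$. Since $t_xt_yt_z>0$, the map $\alpha\mapsto\beta$ is one of the two cyclic permutations, each with four choices of signs.

One edge determines the pattern, so the pattern propagates through the lattice. These eight patterns are the $Pa\bar3$ structures. The zeros of $|\mathbf a|^2$ are nondegenerate, which gives (2).

By the Proposition and symmetry, each of the eight structures has a spontaneous order parameter $\langle P_2\rangle\ge1-C[\sqrt B+T\ln(2+1/T)]$. The required crystal field is weak. At $\kappa=5/2$ it varies by $5/3$ over the sphere, while the quadrupolar barrier for one molecule is 38. The case $\kappa=0$ is not covered.

In conclusion, the transition proposed in Ref. [1], from ordered rotation axes to ordered bonds, occurs in a class of rotor crystals with short-range forces. It is first order, it removes the rotons, and it makes the ortho-para splitting exponentially small without closing it.

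These results do not identify the structures of real hydrogen, for which calculations attribute the II-III transition mainly to the static energy surface [4]. We have not evaluated how small $B$ must be, phase I of model (16) rotates in a plane rather than on the whole sphere, and vibrons are omitted.

---

[1] I. I. Mazin, R. J. Hemley, A. F. Goncharov, M. Hanfland, and H.-k. Mao, Phys. Rev. Lett. **78**, 1066 (1997); cond-mat/9605083.

[2] B. Hetényi, S. Scandolo, and E. Tosatti, Phys. Rev. Lett. **94**, 125503 (2005); Yu. A. Freiman, B. Hetényi, and S. M. Tretyak, arXiv:0907.1299.

[3] H. Kitamura *et al.*, Nature **404**, 259 (2000); G. Geneste *et al.*, arXiv:1205.2290; M. Hellgren *et al.*, arXiv:2205.01368.

[4] X.-Z. Li *et al.*, arXiv:1302.0062.

[5] S. A. Pirogov and Ya. G. Sinai, Theor. Math. Phys. **25**, 1185 (1975); J. Bricmont, K. Kuroda, and J. L. Lebowitz, Commun. Math. Phys. **101**, 501 (1985). Bounding a free energy by a bulk and a surface term, inductively in the region, follows M. Zahradník, *ibid.* **93**, 559 (1984).

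[6] C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996); J. Fröhlich, L. Rey-Bellet, and D. Ueltschi, math-ph/0012011.

[7] A. Kargol and Yu. Kozitsky, math-ph/0611017; M. Biskup, L. Chayes, and S. Starr, math-ph/0509017.

[8] C. Yin and A. Lucas, arXiv:2603.13212.

[9] W. Holsztyński and J. Slawny, Commun. Math. Phys. **61**, 177 (1978), treat the discrete case.

[10] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013). We repeat his argument.

[11] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983). For finitely many nondegenerate wells, the lowest level equals the least harmonic level up to $o(\sqrt B)$.

[12] G. Matheron, *Random Sets and Integral Geometry* (Wiley, 1975); F. Chung, R. Graham, P. Frankl, and J. Shearer, J. Combin. Theory A **43**, 23 (1986); E. H. Lieb and M. B. Ruskai, J. Math. Phys. **14**, 1938 (1973). Averaged tilings were combined with strong subadditivity by C. Hainzl, M. Lewin, and J. P. Solovej, Adv. Math. **221**, 454 (2009).

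[13] P. Li and S.-T. Yau, Acta Math. **156**, 153 (1986).

[14] H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, 1988), Chap. 8.

[15] F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. **18**, 335 (1978). The argument for (17) follows the treatments of rotors by W. Driessler, L. Landau, and J. F. Perez, *ibid.* **20**, 123 (1979), and by L. A. Pastur and B. A. Khoruzhenko, Theor. Math. Phys. **73**, 1094 (1987).

[16] O. Nagai and T. Nakamura, Prog. Theor. Phys. **24**, 432 (1960); J. Felsteiner, Phys. Rev. Lett. **15**, 1025 (1965); S. van de Bund and G. J. Ackland, arXiv:1912.06516.
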